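\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\GB}{\Gamma \backslash \mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Geometric overlap of quotients of Bruhat-Tits buildings\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evra \cite{E} proved that finite quotients of Bruhat-Tits buildings of dimension $d\geq 2$ are geometric expanders once the residue field is large.
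We give a short proof which needs only linear algebra and the basic properties of buildings.
Pach's selection theorem is replaced by a volume count in isotropic position, and quantitative property (T) by a computation with two $2\times 2$ matrices.
\end{abstract}

\section{Introduction}
We study a notion of expansion which is due to Gromov \cite{G}.

\begin{dfn}
Let $X$ be a finite pure simplicial complex of dimension $d$, with vertex set $X(0)$ and set of chambers ($d$-faces) $X(d)$, and let $\epsilon>0$.
The complex $X$ has the \textit{$\epsilon$-geometric overlap property} if, for every map $f:X(0)\to\R^d$,
some point of $\R^d$ lies in $\conv f(\sigma)$ for at least $\epsilon|X(d)|$ chambers $\sigma$.
\end{dfn}

Complete complexes have this property with $\epsilon=\epsilon(d)$, by a theorem of B\'ar\'any \cite{B}.
Examples of bounded degree were found by Fox, Gromov, Lafforgue, Naor and Pach \cite{FGLNP}, among them quotients of $\tilde{A}_d$-buildings.
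Affine buildings of arbitrary type were treated by Evra \cite{E} and, by another method, by Oppenheim \cite{O1,O2}.

Our purpose is to give a simpler proof of the main theorem of \cite{E}.
As in that paper, the injectivity radius $r(\Gamma)$ of a group acting on a building is the least distance, in the $1$-skeleton,
by which an element $\gamma\neq 1$ moves a vertex.

\begin{thm} \label{main}
For every $d\geq 2$ there are $q_0=q_0(d)$ and $\epsilon=\epsilon(d)>0$ with the following property.

Let $F$ be a non-archimedean local field whose residue field has $q\geq q_0$ elements.
Let $G$ be the group of $F$-points of a connected reductive group of semisimple $F$-rank $d$ which is almost $F$-simple modulo its center,
and let $\B$ be its Bruhat-Tits building.
If $\Gamma\leq G$ is a type-preserving cocompact lattice with $r(\Gamma)\geq 3$, then $\GB$ has the $\epsilon$-geometric overlap property.
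\end{thm}

This contains \cite[Theorem~1.1]{E}, which also assumes that $q$ is odd and that $r(\Gamma)>8dN_d$, where $N_d$ bounds the orders of the Weyl groups of rank $d$.

The earlier proofs show that the chambers are distributed pseudorandomly, and then invoke Pach's selection theorem \cite{P}.
For the first step, \cite{FGLNP} and \cite{E} use Oh's bounds on matrix coefficients \cite{Oh}.
The most elementary route we know of starts instead from the spectra of generalized polygons \cite{FH},
passes to all links by the trickle-down theorem (\cite{O1}, recently streamlined in \cite{CL}), and applies a partite mixing lemma \cite{O2,DD}.
The second step is substantial in its own right: Pach's proof uses the colored Tverberg theorem, the fractional Helly theorem, a hypergraph regularity lemma and ham sandwich cuts.
We assume none of these results. The proof has two parts.

First, we lift $f$ to $\R^{d+1}$, so that each chamber spans a cone.
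If few cones overlap, then the determinants of their unit generators are small on average, simply because the unit ball has finite volume.
This holds in every linear coordinate system.
We choose coordinates in which the generators are isotropic, and there the mean square determinant of \textit{independent} generators is bounded below.
Since the squared determinant is a polynomial, a small discrepancy carries this bound over to the chambers of the complex.

Second, we bound the discrepancy, using only the $d+1$ operators which average a function on the chambers over the walls of a given cotype.
The braid relation shows that the complementary projections nearly commute, and squaring their sum gives a spectral gap close to $1$.
Testing this gap on a function of a single vertex gives the bound.
No induction on links and no representation of $G$ is involved.

\subsection{Organization of the paper}
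Section \ref{disc} proves an overlap criterion for arbitrary partite complexes.
Section \ref{build} lists three standard facts about buildings, which are the only results we use without proof.
Section \ref{spec} bounds the discrepancy and deduces Theorem \ref{main}.

\subsection{Acknowledgment of sources}
Several ingredients are known, although we prove all of them.
Lemma \ref{iso} is a version of the radial isotropy theorem of Barthe \cite{Bt} and Forster \cite{F}, and the substitution in its proof is Forster's.
Lemma \ref{mixed} is due to Bapat \cite{Ba} and rests on Rado's theorem \cite{R}.
Scaling and mixed discriminants were used together by Gurvits and Samorodnitsky \cite{GS}.
The computation in Lemma \ref{pair} follows the approach of Kilmoyer and Solomon \cite{KS} to the Feit-Higman theorem.
The local-to-global step in Theorem \ref{gap} descends from Garland \cite{Ga}, Dymara and Januszkiewicz \cite{DJ} and Kassabov \cite{K}.
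It appears in the form used here in Chen and Liu \cite{CL}, who also test the resulting gap on sums of vertex functions.
The passage from vertices versus walls to discrepancy follows \cite{FGLNP,EGL,E}.

The main new step is Proposition \ref{criterion}, which removes the need for Pach's theorem.
The closest idea we know of is in the work of Cao, Qi and Wang \cite{CQW} on the second selection lemma.
They also find common points by changing coordinates until many determinants are bounded below, but construct the coordinates differently.
Forster's theorem has recently been applied to centerpoints and Tverberg partitions in \cite{CTF}, and mixed discriminants to colorful Helly-type problems by Ivanov \cite{I}.

\section{Discrepancy and isotropic position} \label{disc}
Put $n=d+1$ and $[d]=\{0,\ldots,d\}$, and index the coordinates of $\R^n$ by $[d]$.
In this section $X$ is a finite pure $d$-dimensional complex which is \textit{partite}:
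$X(0)=V_0\sqcup\cdots\sqcup V_d$, and each chamber $\sigma$ has exactly one vertex $\sigma_i$ in $V_i$, its vertex of type $i$.
We write $\E$ for the average over all $\sigma\in X(d)$, and define the discrepancy by
\begin{equation}
\Disc(X)=\max_{g_i:V_i\to[-1,1]}\Big|\,\E\prod_{i=0}^d g_i(\sigma_i)-\prod_{i=0}^d\E\, g_i(\sigma_i)\Big|.
\end{equation}

A \textit{configuration} is a map $u$ from $X(0)$ to the unit sphere of $\R^n$.
For a chamber $\sigma$, let $u(\sigma)$ be the matrix with columns $u(\sigma_0),\ldots,u(\sigma_d)$, so that $|\det u(\sigma)|\leq 1$.
Call $u$ \textit{non-degenerate} if all the matrices $u(\sigma)$ are invertible.
The configurations form a compact space, on which $GL_n(\R)$ acts by homeomorphisms:
$$(L\cdot u)(v)=\frac{Lu(v)}{|Lu(v)|}.$$

\begin{lem} \label{iso}
The closure of the orbit of a non-degenerate configuration contains a configuration $u$ with
$$\sum_{i=0}^d\E\, u(\sigma_i)u(\sigma_i)^t=I.$$
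\end{lem}

\begin{proof}
The closure is compact and $GL_n(\R)$-invariant. Choose $u$ in it which maximizes $\prod_\sigma(\det u(\sigma))^2$.
Then $u$ is non-degenerate, so $M=\sum_i\E\,u(\sigma_i)u(\sigma_i)^t$ is positive definite, and $\tr M=n$.
Let $u'=M^{-1/2}\cdot u$. By maximality and the inequality $\log x\leq x-1$,
\begin{align*}
0\leq\E\log\frac{(\det u(\sigma))^2}{(\det u'(\sigma))^2}
&=\log\det M+\sum_{i=0}^d\E\log|M^{-1/2}u(\sigma_i)|^2\\
&\leq\log\det M+\tr(M^{-1/2}MM^{-1/2})-n=\log\det M.
\end{align*}
The eigenvalues of $M$ thus have arithmetic mean $1$ and geometric mean at least $1$. Hence $M=I$.
\end{proof}

The \textit{mixed discriminant} of $n\times n$ matrices $A_0,\ldots,A_d$ is
\begin{equation} \label{D}
D(A_0,\ldots,A_d)=\sum_{\pi,\rho}\sgn(\pi\rho)\prod_{i=0}^d(A_i)_{\pi(i),\rho(i)},
\end{equation}
where $\pi$ and $\rho$ run over the permutations of $[d]$. It is linear in each $A_i$, and for vectors $y_i\in\R^n$,
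\begin{equation} \label{rankone}
D(y_0y_0^t,\ldots,y_dy_d^t)=\det(y_0,\ldots,y_d)^2.
\end{equation}

\begin{lem} \label{mixed}
There is $c_d>0$ such that $D(A_0,\ldots,A_d)\geq c_d$ whenever the $A_i$ are positive semidefinite matrices of trace $1$ with $\sum_iA_i=I$.
\end{lem}

\begin{proof}
These tuples form a compact set, so it is enough to show that $D>0$ on each of them.
Write $A_i=\sum_{y\in Y_i}yy^t$ with $Y_i\subset\R^n$ finite.
By \eqref{rankone}, $D(A_0,\ldots,A_d)$ is the sum of $\det(y_0,\ldots,y_d)^2$ over all choices of $y_i\in Y_i$, so we need one linearly independent choice.

For $J\subseteq[d]$ put $Y_J=\bigcup_{i\in J}Y_i$.
The matrix $\sum_{i\in J}A_i$ has trace $|J|$ and eigenvalues in $[0,1]$, so its rank is at least $|J|$. Hence
\begin{equation} \label{hall}
\rk Y_J\geq|J|\qquad\text{for all }J\subseteq[d],
\end{equation}
where $\rk$ denotes the dimension of the span.
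We conclude with the usual proof of Rado's theorem.
Delete vectors from the sets $Y_i$ for as long as \eqref{hall} can be preserved.
Suppose that one of the remaining sets, say $Y_0$, contains two vectors $y\neq y'$.
As neither can be deleted, there are $J,J'\subseteq\{1,\ldots,d\}$ such that $S=(Y_0\setminus\{y\})\cup Y_J$ and $S'=(Y_0\setminus\{y'\})\cup Y_{J'}$
have $\rk S\leq|J|$ and $\rk S'\leq|J'|$.
But $S\cup S'=Y_{\{0\}\cup J\cup J'}$ and $S\cap S'\supseteq Y_{J\cap J'}$, so
$$|J|+|J'|\geq\rk S+\rk S'\geq\rk(S\cup S')+\rk(S\cap S')\geq 1+|J\cup J'|+|J\cap J'|,$$
which is absurd. So one vector remains in each $Y_i$, and these vectors are independent by \eqref{hall}.
\end{proof}

We can now prove the overlap criterion. Let $\kappa_n$ be the volume of the unit ball of $\R^n$.

\begin{pro} \label{criterion}
If $\Disc(X)\leq\frac{c_d}{2(n!)^2}$, then $X$ has the $\epsilon$-geometric overlap property with $\epsilon=\frac{c_d}{2\,n!\,\kappa_n}$.
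\end{pro}

\begin{proof}
Let $f:X(0)\to\R^d$, and assume first that every $\conv f(\sigma)$ is $d$-dimensional.
Let $\omega$ be the largest fraction of the chambers whose images have a common point.
Normalizing the vectors $(f(v),1)\in\R^n$ gives a non-degenerate configuration $u_f$.
The nonzero vectors in the convex cone spanned by the columns of $u_f(\sigma)$ are the positive multiples of the vectors $(p,1)$ with $p\in\conv f(\sigma)$.
So every nonzero vector lies in at most $\omega|X(d)|$ of these cones.
The same holds for any $u=L\cdot u_f$, whose cones are the images of those of $u_f$ under $L$.

For such $u$, the simplex $\conv\{0,u(\sigma_0),\ldots,u(\sigma_d)\}$ lies both in the cone of $\sigma$ and in the unit ball,
and has volume $|\det u(\sigma)|/n!$. Adding up these volumes gives
\begin{equation} \label{volume}
\E(\det u(\sigma))^2\leq\E|\det u(\sigma)|\leq n!\,\kappa_n\,\omega.
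\end{equation}
By continuity, \eqref{volume} holds on the closure of the orbit of $u_f$.

Take $u$ in this closure as in Lemma \ref{iso}. The matrices $A_i=\E\,u(\sigma_i)u(\sigma_i)^t$ satisfy the assumptions of Lemma \ref{mixed}.
By \eqref{D} and \eqref{rankone}, $(\det u(\sigma))^2$ is a signed sum of $(n!)^2$ products $\prod_ig_i(\sigma_i)$,
where $g_i(v)=u(v)_{\pi(i)}u(v)_{\rho(i)}\in[-1,1]$.
Replacing every factor by its mean turns this sum into $D(A_0,\ldots,A_d)$. Therefore
$$\E(\det u(\sigma))^2\geq D(A_0,\ldots,A_d)-(n!)^2\Disc(X)\geq c_d/2,$$
and \eqref{volume} gives $\omega\geq\epsilon$.

An arbitrary $f$ is a limit of maps $f_k$ in general position.
For each $k$ we have a point $p_k$ and a set of at least $\epsilon|X(d)|$ chambers $\sigma$ with $p_k\in\conv f_k(\sigma)$.
The $p_k$ are bounded, so along a subsequence they converge to a point $p$ and the set of chambers is constant.
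Then $p\in\conv f(\sigma)$ for every $\sigma$ in this set.
\end{proof}

\section{The building and its quotients} \label{build}
From now on $\B$ and $\Gamma$ are as in Theorem \ref{main}.
The building $\B$ is a pure $d$-dimensional partite complex.
Removing the vertex of type $i$ from a chamber leaves a \textit{wall of cotype $i$}, and two distinct chambers which share such a wall are \textit{$i$-adjacent}.
A \textit{gallery of type $(i_1,\ldots,i_k)$} is a sequence of $k+1$ chambers whose $l$-th step is an $i_l$-adjacency.
We use the following facts (see \cite[\S 2]{T} and \cite[Chapters~4 and~5]{AB}).

\begin{enumerate}
\item \label{conn} \textbf{Connectivity.} Any two chambers are joined by a gallery.

\item \label{thick} \textbf{Thickness.} Every wall of cotype $i$ lies in exactly $q_i+1$ chambers, where $q_i\geq q$ is a power of $q$ which depends only on $i$.

\item \label{braid} \textbf{Braid relation.} For $i\neq j$ there is an integer $m\geq 2$ such that any two chambers are joined by as many galleries of type $(i,j,i,\ldots)$
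as of type $(j,i,j,\ldots)$, where both words have length $m$.
\end{enumerate}

In property \ref{braid}, $m$ is the order of $s_is_j$ in the affine Weyl group $\langle s_0,\ldots,s_d\rangle$.
It is finite because this group is irreducible and $d\geq 2$.
The two words are reduced expressions of one element $w$, so both numbers of galleries are $1$ if the Weyl distance between the chambers is $w$, and $0$ otherwise.

Let $X=\GB$. It is finite since $\Gamma$ is cocompact, and partite since $\Gamma$ preserves types.
Suppose that two simplices of $\B$ have the same vertices modulo $\Gamma$.
After translating one of them they share a vertex.
Their vertices of any given type are then $\Gamma$-equivalent and at distance at most $2$, hence equal, because $r(\Gamma)\geq 3$.
It follows that $X$ is a simplicial complex whose faces are the orbits of the faces of $\B$,
and that the chambers containing a wall of $\B$ map bijectively onto the chambers containing its image.
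In particular, a gallery of $X$ lifts uniquely once its first chamber is lifted, so properties \ref{conn}--\ref{braid} hold in $X$ as well.

\section{Spectral gap and the braid relation} \label{spec}
We work in the space of real functions on $X(d)$, with inner product $\langle g,h\rangle=\E\,gh$.
For self-adjoint operators, $A\geq B$ means that $A-B$ is positive semidefinite. Put $\lambda=2/\sqrt q$.

\subsection{The Hecke operators of the walls}
For $i\in[d]$, let $T_ig(\sigma)$ be the sum of $g$ over the $q_i$ chambers which are $i$-adjacent to $\sigma$.
Then $P_i=(I+T_i)/(q_i+1)$ is the orthogonal projection onto the functions which depend only on the wall of cotype $i$.
Let $Q_i=I-P_i$, so that
\begin{equation} \label{TQ}
T_i=q_iI-(q_i+1)Q_i.
\end{equation}

\begin{lem} \label{pair}
If $i\neq j$, then $Q_iQ_j+Q_jQ_i\geq-\lambda(Q_i+Q_j)$.
\end{lem}

\begin{proof}
In terms of $S=Q_i+Q_j\geq 0$, the claim reads $S^2\geq(1-\lambda)S$.
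So we suppose that $Sg=(1-c)g$ with $g\neq 0$ and $0<c<1$, and have to show that $c\leq\lambda$.

Put $a=Q_ig$ and $b=Q_jg$. Applying $Q_i$ and $Q_j$ to $a+b=(1-c)g$ gives
$$Q_ia=a,\qquad Q_ib=-ca,\qquad Q_ja=-cb,\qquad Q_jb=b.$$
If one of $a,b$ vanished, so would the other, and so would $g$.
If they were proportional, we would get $b=Q_ib=-ca$ and $a=Q_ja=-cb$, so $c^2=1$.
Thus $a,b$ is a basis of a plane $U$ which is invariant under $Q_i$ and $Q_j$. In this basis, by \eqref{TQ},
$$T_i|_U=\begin{pmatrix}-1&(q_i+1)c\\0&q_i\end{pmatrix},\qquad
T_j|_U=\begin{pmatrix}q_j&0\\(q_j+1)c&-1\end{pmatrix}.$$
Their product $R=T_iT_j|_U$ has
$$\det R=q_iq_j,\qquad\tr R=(q_i+1)(q_j+1)c^2-q_i-q_j.$$

By property \ref{braid}, $T_iT_jT_i\cdots=T_jT_iT_j\cdots$, with $m$ factors on each side.
Both $(T_iT_j)^m$ and $(T_jT_i)^m$ equal the square of this operator, so $(T_iT_j)^m$ commutes with $T_i$ and $T_j$.
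Hence $R^m$ commutes with $Q_i$ and $Q_j$ on $U$.
It therefore preserves the line $Q_iU=\R a$, say $R^ma=za$, and applying $Q_j$ gives $R^mb=zb$.
So $R^m$ is a scalar, and the two complex eigenvalues of $R$ have the same modulus, namely $\sqrt{q_iq_j}$.
Thus $\tr R\leq2\sqrt{q_iq_j}$, that is,
\[
c\leq\frac{\sqrt{q_i}+\sqrt{q_j}}{\sqrt{(q_i+1)(q_j+1)}}\leq\frac1{\sqrt{q_j}}+\frac1{\sqrt{q_i}}\leq\lambda.\qedhere
\]
\end{proof}

\subsection{Proofs}
The next statement says that a vertex of a random chamber is nearly independent of the opposite wall.

\begin{thm} \label{gap}
If $g(\sigma)$ depends only on the vertex $\sigma_i$ and $\E g=0$, then $\|P_ig\|\leq\sqrt{d\lambda}\,\|g\|$.
\end{thm}

\begin{proof}
Let $\Delta=Q_0+\cdots+Q_d\geq 0$. By Lemma \ref{pair},
$$\Delta^2=\Delta+\sum_{j<k}(Q_jQ_k+Q_kQ_j)\geq(1-d\lambda)\Delta,$$
so every nonzero eigenvalue of $\Delta$ is at least $1-d\lambda$.
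A function in $\ker\Delta$ is fixed by every $P_j$, hence is constant by property \ref{conn}.
So $g$ is orthogonal to $\ker\Delta$.
For $j\neq i$ the wall of cotype $j$ contains the vertex of type $i$, so $Q_jg=0$. Therefore
\[
(1-d\lambda)\|g\|^2\leq\langle\Delta g,g\rangle=\langle Q_ig,g\rangle=\|g\|^2-\|P_ig\|^2.\qedhere
\]
\end{proof}

\begin{cor} \label{mixing}
$\Disc(X)\leq d\sqrt{d\lambda}=d\sqrt{2d}\;q^{-1/4}$.
\end{cor}

\begin{proof}
Regard each $g_i:V_i\to[-1,1]$ as the function $\sigma\mapsto g_i(\sigma_i)$.
For $1\leq i\leq d$, the product $h=g_0\cdots g_{i-1}$ satisfies $P_ih=h$ and $\|h\|\leq 1$, while $\|g_i-\E g_i\|\leq 1$. By Theorem \ref{gap},
$$|\E(hg_i)-\E h\cdot\E g_i|=|\langle h,P_i(g_i-\E g_i)\rangle|\leq\sqrt{d\lambda}.$$
Use this to split off $g_d,g_{d-1},\ldots,g_1$ in turn. As $|\E g_i|\leq 1$, the total error is at most $d\sqrt{d\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
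With $n=d+1$ and $c_d$ as in Lemma \ref{mixed}, let
$$q_0=\frac{(2d)^6(n!)^8}{c_d^4},\qquad\epsilon=\frac{c_d}{2\,n!\,\kappa_n}.$$
Both depend only on $d$. For $q\geq q_0$, Corollary \ref{mixing} gives $\Disc(\GB)\leq\frac{c_d}{2(n!)^2}$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{rem}
The constants can be made explicit.
Gurvits \cite{Gu} proved that Lemma \ref{mixed} holds with $c_d=n!/n^n$, which gives
$$q_0=(2d)^6(n!\,n^n)^4,\qquad\epsilon=\frac1{2n^n\kappa_n}=e^{-(1/2+o(1))\,d\log d}.$$
For comparison, the overlap constant in \cite{E} is half the $(d+1)$-st power of Pach's constant, so by \cite{KKPPT} it is at most $e^{-(1/2-o(1))\,d^2\log d}$.
\end{rem}

\begin{rem}
The proof applies to every finite partite complex with properties \ref{conn}--\ref{braid} and all $q_i\geq q_0$, whether or not the $q_i$ are prime powers.
It therefore also covers such quotients of buildings which do not come from algebraic groups.
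\end{rem}

\end{document}
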